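# The Chow–Robbins boundary to order $n^{-5/4}$: three new coefficients and the first oscillating term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal stopping boundary of the Chow–Robbins game was known up to an error $O(n^{-1/2})$. We find its coefficients of $n^{-1/2}$, $n^{-3/4}$ and $n^{-1}$ in closed form, with error $O(n^{-5/4})$. No expansion in powers of $n$ has an error of smaller order, because the coefficient of $n^{-5/4}$ is a nonconstant periodic function of $\sqrt n$. We determine this oscillation explicitly. As a consequence, we obtain the exact integer stopping threshold for all but $O(N^{7/24})$ of the times $n\le N$, improving the previous bound $O(N^{1/2})$.

## 1. Introduction

Let $S$ be simple symmetric random walk. For $t>0$ and $x\in\mathbb R$ put
$$V(t,x)=\sup_\tau\mathbb E\,\frac{x+S_\tau}{t+\tau},\qquad g(t,x)=\frac xt ,$$
where $\tau\ge0$ ranges over finite stopping times. Stopping is optimal, that is $V=g$, exactly when $x\ge b(t)$ for a certain boundary $b$. The integer threshold at time $n$ is $k_n=\lceil b(n)\rceil$. Write
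$$\mathcal I[\phi]=(1-\alpha^2)\int_0^\infty\phi(v)e^{\alpha v-v^2/2}\,dv,\qquad I_p=\mathcal I[v^p],$$
where $\alpha=0.839923\ldots$ is defined by $I_0=\alpha$.

### Previous results

The problem is due to Chow and Robbins [2]. Shepp [9] and Walker [12] solved its Brownian analogue, and Shepp deduced that $b(n)\sim\alpha\sqrt n$. The correction $-\frac12$ was identified by Lai, Yao and AitSahlia [7].

Christensen and Fischer [3] bounded $V$ by the Brownian value function and deduced
$$b(t)\le\alpha\sqrt t\qquad(t>0).\tag{1.1}$$
Extending computations of Häggström and Wästlund [5], they determined the optimal rule for $n\le489241$. They also asked whether the next correction has order $n^{-1/4}$. Elton [4] proved that
$$b(n)=b_1(n)+O(n^{-7/24}),\qquad b_1(t)=\alpha\sqrt t-\tfrac12+c_1t^{-1/4},\qquad c_1=-2\zeta(-\tfrac12)\sqrt{\alpha/\pi},$$
and conjectured an error $O(n^{-1/2})$.

The best previous result is Vecer's proof of this conjecture [11]. It implies $k_n=\lceil b_1(n)\rceil$ for all but $O(N^{1/2})$ integers $n\le N$.

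### New results

Define
$$\begin{aligned}
c_2&=-\frac{7\alpha}{24}\approx-0.24498,\\
c_3&=\sqrt{\frac\alpha\pi}\left[-\frac\alpha{12}\,\zeta(\tfrac12)+\Big(\frac{4I_{7/2}}{3I_{5/2}}-\frac{3\alpha}2-\frac{19}{6\alpha}\Big)\zeta(-\tfrac32)\right]\approx0.0808,\\
c_4&=-\frac{\zeta(-1/2)^2}{2\pi}\approx-0.00688,
\end{aligned}$$
and let $b_4(t)=\alpha\sqrt t-\frac12+\sum_{k=1}^4c_kt^{-k/4}$. With the periodic Bernoulli function $\bar B_2(y)=\{y\}^2-\{y\}+\frac16$, put
$$\Theta(y)=\sum_{j\ge1}j^{-3/2}\,\bar B_2\Big(jy+\frac{j^2}{2\alpha^2}-\frac j2\Big).$$

**Theorem 1.** There is a constant $c_5$ such that, as $t\to\infty$ through the reals,
$$b(t)=b_4(t)+\Big(c_5-\frac{\alpha^{5/2}}{4\sqrt\pi}\,\Theta\big(\sqrt t/\alpha\big)\Big)t^{-5/4}+O(t^{-11/8}).$$

The function $\Theta$ is continuous and 1-periodic. It is nonconstant, since its first Fourier coefficient has modulus $1/(2\pi^2)$. As $\sqrt n/\alpha$ is dense modulo 1, the sequence $n^{5/4}(b(n)-b_4(n))$ is bounded but does not converge. Hence **no finite linear combination of powers of $n$ approximates $b(n)$ to within $o(n^{-5/4})$**.

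For a lead of $d$ heads over tails, put $y=(d+\frac12)/\alpha$ and
$$n^*(d)=y^2-\frac{2c_1}\alpha y^{1/2}+\frac7{12}-\frac{2c_3}\alpha y^{-1/2}-\frac{2c_4}\alpha y^{-1}.$$

**Corollary 2.**

(a) For all but $O(X^{7/12})$ positive integers $d\le X$, stopping at time $n$ with lead $d$ is optimal exactly when $n\le n^*(d)$.

(b) We have $k_n=\lceil b_4(n)\rceil$ for all but $O(N^{7/24})$ integers $n\le N$.

(c) The earlier formula $k_n=\lceil b_1(n)\rceil$ fails for $(7\alpha/12+o(1))\sqrt N$ integers $n\le N$.

The earlier estimates locate the last stopping time for a given large lead only to within $O(1)$. Part (a) gives it exactly for almost every lead. For illustration, $n^*(4)\approx28.02$, $n^*(9)\approx126.73$ and $n^*(12)\approx220.04$. These values agree with the close decisions found in [5] and [3]: stop at 16–12, continue at 68–59, and stop at 116–104.

The constant $c_5$ is determined by the recursion in Section 4. We do not evaluate it or the implied constants. Apart from standard optimal stopping theory, the only earlier result on the game that we use is (1.1).

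**Method.** Sections 3 and 4 build an approximate solution from a harmonic function and a boundary layer whose sources have many vanishing moments. Section 5 compares it with $V$, which produces $\Theta$. Section 6 evaluates the constants.

The first-passage recursion is the limiting form of Elton's Catalan tree and also appears in [11]. Our harmonic function is a weighted form of the lattice analogue of Shepp's integral used in [11]. Section 6 adapts the classical Pollaczek–Spitzer factorization, which also underlies corrected diffusion approximations [8].

## 2. The first-passage recursion

Let $\sigma_j$ be the hitting time of $j\ge0$, and let $p_j(m)=\mathbb P(\sigma_j=m)$. For $j,m\ge1$ the formula $p_j(m)=\frac jm\mathbb P(S_m=j)$ gives
$$p_j(m)\le Cjm^{-3/2},\quad\mathbb P(\sigma_j\ge y)\le Cjy^{-1/2},\quad p_1(m)=\sqrt{2/\pi}\,m^{-3/2}\big(1+O(\tfrac1m)\big)\ \ (m\text{ odd}).\tag{2.1}$$
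For small $\lambda$ with $\Re\lambda\ge0$,
$$\mathbb Ee^{-\lambda\sigma_j}=e^{-ja(\lambda)}=\sum_{n\ge0}P_n(j)\lambda^{n/2},\qquad a(\lambda)=\operatorname{arcosh}e^\lambda=(2\lambda)^{1/2}+\tfrac1{12}(2\lambda)^{3/2}+\cdots.\tag{2.2}$$
The first equality holds for all $\lambda\ge0$. The series for $a$ contains only odd powers of $\lambda^{1/2}$, and $P_n$ is a polynomial of degree $n$. Define
$$K\varphi(t,x)=\mathbb E\,\varphi(t+\sigma_1,x+1),\qquad W=KV.$$

**Lemma 3.** The boundary $b$ is nondecreasing, and $V=\max(g,W)$. We have $W>g$ exactly when $x<b(t)$, and $W=g$ at $x=b(t)$.

*Proof.* As a supremum of affine functions, $V$ is convex and nondecreasing in $x$, while $V-g$ is nonincreasing in $x$. By recurrence, we may restrict the supremum to stopping times with $x+S_\tau\ge0$. Hence $V\ge0$, $V$ is nonincreasing in $t$, and $tV-x$ is nondecreasing in $t$. The last fact shows that $b$ is nondecreasing.

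The process $V(t+n,x+S_n)$ stopped at $\sigma_1$ is a bounded supermartingale, so $V\ge W$. If $x<b(t)$, the walk stays below the boundary before $\sigma_1$. The stopped process is then a martingale, so $V=W$. The final assertion follows from continuity of $W$ in $x$. ∎

## 3. Expansion of the first-passage operator

Until Section 6, the symbols $c_1,\dots,c_5$ denote constants to be chosen, and $c_0=-\frac12$. Put
$$\eta=t^{-1/4},\qquad B(t)=\alpha\sqrt t+\sum_{k=0}^5c_k\eta^k,\qquad u=x-B(t),\qquad T=B^{-1}.$$
We always take $t$ and $x$ large, so $B$ is increasing and concave. For bounded $u$ we have $x\asymp\eta^{-2}$.

Call a function $\psi$ *admissible* if it is supported in $[0,4]$, is smooth on $[0,\infty)$, satisfies $\psi(0)=0$, and has $\int u^i\psi(u)\,du=0$ for $0\le i<20$. Taylor's theorem then gives
$$\Big|\int\psi(y-w)\Phi(w)\,dw\Big|\le C\max_{[y-4,y]}|\Phi^{(20)}|.\tag{3.1}$$

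Let $Y_q(s)=s_+^{-q-1}/\Gamma(-q)$, defined for all $q$ by analytic continuation as a distribution. Thus $Y_q=\delta^{(q)}$ for integers $q\ge0$. Put $D^q\psi=Y_q*\psi$. For admissible $\psi$, the distribution $D^q\psi$ vanishes on $u<0$ and is smooth on $u>0$. By (3.1), it and its derivatives are $O(u^{-q-21})$ at infinity.

### Formal operators

We change variables from $s$ to $w=B(t+s)-B(t)$. The quantities $\mu=s/t$ and $y=\eta^2w$ satisfy
$$y=\alpha(\sqrt{1+\mu}-1)+\sum_{k=1}^5c_k\eta^{k+2}\big((1+\mu)^{-k/4}-1\big).$$
So $\mu=\mu(\eta,y)$ is smooth for small $|\eta|$ and $y\ge-\alpha/2$. If $\varphi(t,x)=t^{-p}\psi(u)$, where $\psi$ is continuous, compactly supported and smooth near $u$, then
$$\langle Y_q,\varphi(t+\cdot,x)\rangle=t^{-p}\Big(\frac{\alpha\eta^2}2\Big)^q\big\langle Y_q(w),\,\Omega(\eta,\eta^2w)\,\psi(u-w)\big\rangle,\tag{3.2}$$
where
$$\Omega(\eta,y)=\Big(\frac{\alpha\mu}{2y}\Big)^{-q}\,\frac{y\,\partial_y\mu}{\mu}\,(1+\mu)^{-p}.$$
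For $q<0$ this is a substitution, and the general case follows by analytic continuation.

The function $\Omega$ is smooth and $\Omega(0,0)=1$. Its Taylor coefficients $\Omega_{il}$ at the origin are polynomials in $p$ and $q$. The constant $c_k$ enters only those with $i\ge k+2$.

We have $w^lY_q=(-q)_lY_{q-l}$, where $(\cdot)_l$ is the rising factorial. Expanding (3.2) therefore defines a formal operator
$$\Lambda^q[t^{-p}\psi]=t^{-p}\Big(\frac{\alpha\eta^2}2\Big)^q\sum_{i,l\ge0}\Omega_{il}\,(-q)_l\,\eta^{i+2l}D^{q-l}\psi .$$
It acts termwise on formal series in $\eta$ whose coefficients are distributions in $u$ with support bounded below. For integers $q\ge0$ it equals $(-\partial_t)^q$ at fixed $x$.

Consequently $\Lambda^q\Lambda^{q'}=\Lambda^{q+q'}$ for all $q,q'$. Indeed, coefficient by coefficient this is a polynomial identity in $q,q'$, and it holds for nonnegative integers. With $\mathsf S\psi(u)=\psi(u+1)$, it follows that
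$$\mathsf K^j=\mathsf S^j\sum_{n\ge0}P_n(j)\Lambda^{n/2}\qquad(j\in\mathbb Z)$$
is the $j$-th power of $\mathsf K=\mathsf K^1$.

From now on, formal series are truncated after relative order $\eta^5$. For admissible $\psi$, each coefficient of $\sum_{j\ge1}\mathsf K^j[t^{-p}\psi]$ is a finite sum of series
$$\sum_{j\ge1}\Pi(j)\,D^q\psi(u+j),\qquad\Pi\text{ a polynomial of degree}\le5,\quad q\ge-\tfrac32.\tag{3.3}$$
These series converge to smooth functions on $u>-1$.

### Justification of the expansion

Fix an even Schwartz function $\kappa$ whose Fourier transform $\chi$ equals 1 near 0. Take the support of $\chi$ so small that (2.2) holds there for $\lambda=i\xi$, and $\Re a(i\xi)\ge c|\xi|^{1/2}$.

For admissible $\psi$ and large $x$, the function $\varphi(\cdot,x)$ is supported in $[T(x-4),T(x)]$. Extend it by zero to $\mathbb R$, and let $\varphi^\kappa$ be its convolution with $\kappa$ in time.

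**Lemma 4.** Let $\varphi=t^{-p}\psi(u)$, with $\psi$ admissible and $p\ge\frac32$. Uniformly for $-\frac12\le u\le2$,
$$\sum_{j\ge1}K^j\varphi^\kappa=\sum_{j\ge1}\mathsf K^j\varphi+O(t^{-p}\eta^6).$$

*Proof.* Put $\varphi_j(s)=\varphi(t+s,x+j)$. Then $K^j\varphi^\kappa(t,x)=\langle p_j*\kappa,\varphi_j\rangle$. Write
$$p_j*\kappa=\sum_{n\le5}P_n(j)Y_{n/2}+Z_j.$$

*The remainder $Z_j$.* Its Fourier transform is $\chi(\xi)e^{-ja(i\xi)}-\sum_{n\le5}P_n(j)(i\xi)^{n/2}$. For $\xi\ne0$, the $l$-th derivative of this function is $O_l(j^6|\xi|^{3-l})$. When $j^2|\xi|$ is small, this is a Taylor estimate. Otherwise it holds for each term separately, by the lower bound on $\Re a$. The usual dyadic decomposition in $\xi$ now gives
$$|Z_j^{(l)}(s)|\le C_l\,j^6|s|^{-4-l}\qquad(s\ne0).\tag{3.4}$$

Let $j<10$. Then $\varphi_j$ is supported in $|s|\le Cx$. Since $u+j\ge\frac12$, it is smooth on $s<cx$, with $l$-th derivative $O(t^{-p}x^{-l})$. Split it with a smooth cutoff at scale $x$. Apply the Fourier bound to the part near 0 and (3.4) to the rest. This gives $\langle Z_j,\varphi_j\rangle=O(t^{-p}x^{-3})$.

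Let $j\ge10$. Then
$$\langle Z_j,\varphi_j\rangle=t^{-p}\int\psi(u+j-w)\,Z_j(s(w))\,s'(w)\,(1+s(w)/t)^{-p}\,dw.$$
Here $w\asymp j$, $s(w)\asymp w(x+w)$ and $s^{(l)}(w)=O(s(w)w^{-l})$. By (3.1) and (3.4), the integral is $O(j^6(jx)^{-3}j^{-21})$. The total contribution of all the $Z_j$ is therefore $O(t^{-p}\eta^6)$.

*The main terms.* Apply (3.2) with $q=n/2$ and with $u+j$ in place of $u$.

Suppose first that $j\le\eta^{-2}$. Truncate the expansion of $\eta^n\Omega(\eta,\eta^2w)$ after $\eta^5$. On the relevant interval, the remainder has $l$-th derivative $O(\eta^6(1+|w|)^{3-l})$ in $w$. Including the factor $P_n(j)$, it contributes $O(t^{-p}\eta^6j^{-13})$. This follows directly for $j<10$, and from (3.1) for $j\ge10$.

For $j>\eta^{-2}$, (3.1) shows that both the exact and the formal terms are $O(t^{-p}j^{-13})$. Summing over $j$ completes the proof. ∎

## 4. An approximate solution

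For constants $\gamma_0,\dots,\gamma_5$, put
$$h(t,x)=(1-\alpha^2)\int_0^1e^{xy}(\cosh y)^{-t}\Big(1+\sum_{k=0}^5\gamma_ky^{2+k/2}\Big)dy .$$
By (2.2), $Kh=h$. Substitute $y=\eta^2v$, and use $\log\cosh y\ge y^2/4$ on $[0,1]$ to control the tail. This gives $h=O(t^{-1/2})$ for $u\le2$. For bounded $u$ it gives the asymptotic expansion
$$h\sim\eta^2\,\mathcal I\Big[e^{\eta^2\delta v+\eta^4v^4/12-\eta^8v^6/45+\cdots}\Big(1+\sum_k\gamma_k\eta^{4+k}v^{2+k/2}\Big)\Big],\qquad\delta=u+\sum_{k=0}^5c_k\eta^k,\tag{4.1}$$
where the integrand is expanded in $\eta$ before integration. Also $g=\alpha\eta^2+\delta\eta^4$. Integration by parts gives
$$I_1=1,\quad I_2=2\alpha,\quad I_3=2\alpha^2+2,\quad I_4=2\alpha^3+8\alpha,\quad I_5=2\alpha^4+16\alpha^2+8.$$

Thus $h-g$ has an expansion $H=t^{-3/2}\sum_k\eta^kH_k(u)$ with polynomial coefficients. The first is $H_0=\alpha(u-\frac12)^2+I_4/12+\gamma_0I_2$. We choose $\gamma_0$ so that $H_0=\alpha(u^2-u+\frac16)$. For $1\le k\le5$,
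$$H_k=2\alpha c_k(u-\tfrac12)+\gamma_kI_{2+k/2}+(\text{a polynomial determined by }c_i,\gamma_i,\ i<k).\tag{4.2}$$
The last term vanishes for $k=1$.

For admissible $\psi_0,\dots,\psi_5$, put $f=t^{-3/2}\sum_{k\le5}\eta^k\psi_k(u)$. Define $\Psi_k\in C^\infty(-1,\infty)$ by
$$-H-\sum_{j\ge1}\mathsf K^jf=t^{-3/2}\sum_{k\le5}\eta^k\Psi_k(u).$$

**Lemma 5.** The $c_k$, $\gamma_k$ and $\psi_k$ can be chosen so that $\Psi_k=\psi_k$ on $[0,3]$ for all $k\le5$, and $\Psi_0(u)=2\alpha u$ on $(-1,2]$.

*Proof.* We proceed by induction on $k$. We have
$$\Psi_k(u)=\phi_k(u)-\sum_{j\ge1}\psi_k(u+j),$$
where $\phi_k+H_k$ depends only on earlier choices. By (4.2), for $k\ge1$ we can choose $c_k$ and $\gamma_k$ so that
$$\phi_k(0)=\phi_k(1),\qquad\int_0^1\phi_k=0.$$
Both conditions already hold for $\phi_0=-H_0$.

Let $\tilde\phi_k$ be smooth on $[0,\infty)$, equal to $\phi_k$ on $[0,3]$, and zero on $[4,\infty)$. For $u\ge0$ put $\psi_k(u)=\tilde\phi_k(u)-\tilde\phi_k(u+1)$. Then $\psi_k(0)=0$ and $\int\psi_k=0$.

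Adding $\beta\in C_c^\infty(3,4)$ to $\tilde\phi_k$ changes the $i$-th moment of $\psi_k$ by $\int(u^i-(u-1)^i)\beta$. These polynomials are linearly independent for $1\le i<20$, so we can make $\psi_k$ admissible. Finally, telescoping gives $\Psi_k(u)=\phi_k(u)-\tilde\phi_k(u+1)$, which proves both assertions. ∎

Fix these choices and put
$$\widetilde W=h+\sum_{j\ge1}K^jf^\kappa .$$
The sum is $O(x^{-2})$, because $\sup|f^\kappa(\cdot,x)|=O(x^{-3})$. Moreover $\widetilde W=K(\widetilde W+f^\kappa)$. By Lemmas 4 and 5, and since $\Psi_k(0)=0$,
$$g-\widetilde W=t^{-3/2}\sum_k\eta^k\Psi_k(u)+O(x^{-6})=2\alpha t^{-3/2}u\,(1+O(\eta))+O(x^{-6})\tag{4.3}$$
for $-\frac12\le u\le2$. On this range, $f$ is the positive part of $t^{-3/2}\sum_k\eta^k\Psi_k$.

Let $g_*=g$ for $u\ge-\frac12$, and $g_*=-\infty$ otherwise. For $u\le2$, define the residual $R$ by
$$\max(g_*,\widetilde W)=\widetilde W+f^\kappa+R.$$
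Then $R=f-f^\kappa+O(x^{-6})\mathbf 1_{u\ge-1/2}$.

Convolution with $\kappa$ fixes polynomials. Hence the functions
$$\rho=s_+-\kappa*s_+,\qquad\rho_2=\tfrac12(s_+^2-\kappa*s_+^2)$$
decrease rapidly. With $T=T(x)$, the third time derivative of $f(\cdot,x)$ is $\nu\delta_T'+\nu_2\delta_T+f_3$. Here
$$\nu=\alpha^2T^{-2}(1+O(x^{-1/2})),\qquad\nu_2=O(x^{-5}),\qquad f_3=O(x^{-6}),$$
and $f_3$ is supported within $O(x)$ of $T$. Since $f-f^\kappa=(\partial_t^3f)*\rho_2$, we obtain, with $\langle y\rangle=1+|y|$,
$$R(t,x)=\alpha^2T^{-2}\rho(t-T)+O\big(x^{-9/2}\langle t-T\rangle^{-10}\big)+O\big(x^{-6}\langle(t-T)/x\rangle^{-10}\big).\tag{4.4}$$
The Fourier transform of $\rho$ is $(\chi(\xi)-1)/\xi^2$. Poisson summation therefore gives
$$\sum_{n\in\mathbb Z}\rho(2n-y)=-\sum_{k\ge1}\frac{\cos\pi ky}{\pi^2k^2}=-\bar B_2(y/2).\tag{4.5}$$

## 5. Comparison with the true solution

**Proposition 6.** We have
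$$b(t)=B(t)-\frac{\alpha^{5/2}}{4\sqrt\pi}\,\Theta(\sqrt t/\alpha)\,t^{-5/4}+O(t^{-11/8}).$$

*Proof.* **Step 1: a representation of the error.** Let $\mathcal E=W-\widetilde W$. On $u\le1$, (1.1) gives $0\le W\le V(t,\alpha\sqrt t+1)=O(t^{-1/2})$. Hence $\mathcal E=O(1/x)$ there. On $u\le2$, write
$$\max(g_*,W)-\max(g_*,\widetilde W)=\theta\mathcal E,\qquad0\le\theta\le1.$$
We take $\theta=1$ when both $W$ and $\widetilde W$ exceed $g_*$, and $\theta=0$ when neither does. Set $\theta=R=0$ for $u>2$. By (1.1) and (4.3), $\theta=0$ for $u\ge\frac34$.

Since $V\ge\max(g_*,W)$, we have $\mathcal E\ge K(\theta\mathcal E+R)$ on $u\le1$. Iterate this inequality. The remainder after $j$ steps is $O(1/(x+j))$, so
$$\mathcal E(t,x)\ge\sum_{j\ge1}\sum_mQ_j(m)\,R(t+m,x+j),\tag{5.1}$$
where
$$Q_j(m)=\mathbb E\Big[\prod_{i=1}^{j-1}\theta(t+\sigma_i,x+i);\ \sigma_j=m\Big].$$
Equality holds in (5.1) for large $t$ once we know that $b>B-\frac12$ eventually, because then $V=\max(g_*,W)$.

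**Step 2: a first bound.** Let $|u|\le\frac12$ and $m_j=T(x+j)-t$. A nonzero term of (5.1) with $j\ge5$ has $B(t+m)-B(t)\ge j/2$, and hence $m\ge cj(x+j)$. By (2.1), $Q_j(m)\le Cj^{-1/2}(x+j)^{-3/2}$ for these terms. For $j<5$ use $\sum_mQ_j(m)\le1$. Summing over the nonzero terms gives, for $l\in\{4,6\}$,
$$\sum_{j,m}\frac{Q_j(m)}{(x+j)^{l}}\Big\langle\frac{m-m_j}{x+j}\Big\rangle^{-10}\le Cx^{-l}+C\sum_jj^{-1/2}(x+j)^{-l-1/2}=O(x^{-l}).\tag{5.2}$$

By (4.4) and the case $l=4$, the right side of (5.1) is $O(x^{-4})$. Then (4.3) shows that $W>g$ at $u=-\frac14$. So $b>B-\frac14$, and (5.1) is an equality.

From now on take $x=b(t)$, so that $u=b(t)-B(t)$. We have $|u|\le\frac14$, because (4.3) and $\mathcal E=O(x^{-4})$ also give $W<g$ at $u=\frac14$. Since $W=g$ at $x=b(t)$,
$$2\alpha t^{-3/2}u\,(1+O(\eta))=\mathcal E(t,x)+O(x^{-6}).\tag{5.3}$$
In particular $b-B=O(\eta^2)$. It follows that $\theta=1$ at points at least $\frac14$ below $B$, and $\theta=0$ at points at least $\frac14$ above $B$.

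**Step 3: the weights $Q_j$.** Put $L=\sqrt t/\alpha$ and $J=\lfloor1/\eta\rfloor$. Note that $B'(t)L\to\frac12$. We claim that, for $m\equiv j\pmod2$ and $|m-m_j|\le\sqrt x$,
$$Q_j(m)=\sqrt{2/\pi}\,(2jL)^{-3/2}(1+O(j\eta))\qquad(j\le J),\tag{5.4}$$
$$Q_j(m)\le C(jL)^{-3/2}(1+j\eta^{3/2})\qquad(j>J).\tag{5.5}$$

By concavity of $B$, the condition $\theta(t+\sigma_i,x+i)\ne0$ forces $B'(t)\sigma_i>i+u-\frac14$, and hence $\sigma_i\ge iL$. For the values of $m$ in the claim, $Q_j(m)$ is thus at most
$$\bar Q_j(m):=\mathbb P(\sigma_1\ge L,\ \sigma_j=m)=\sum_{n\le m-L}p_{j-1}(n)\,p_1(m-n).$$
For $n\le m/2$, use $p_1(m-n)\le\sqrt{2/\pi}\,m^{-3/2}(1+C(n+1)/m)$ and $\sum_{n\le m}np_{j-1}(n)\le Cj\sqrt m$. The terms with $n>m/2$ total at most $Cjm^{-3/2}\,\mathbb P(\sigma_1\ge L)$. Hence, for all $m\ge1$,
$$\bar Q_j(m)\le\sqrt{2/\pi}\,m^{-3/2}(1+Cj\eta).\tag{5.6}$$

For the lower bound, suppose that $\sigma_j=m$ and $\sigma_j-\sigma_1\le L$. Then for $1\le i<j$,
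$$B(t+\sigma_i)\ge x+j-B'(t)(L+\sqrt x)\ge x+i+\tfrac14.$$
All the factors $\theta$ then equal 1. Therefore
$$Q_j(m)\ge\sum_{n\le L}p_{j-1}(n)\,p_1(m-n)\ge\sqrt{2/\pi}\,m^{-3/2}(1-Cj\eta).$$
For $j\le J$ we have $m=2jL(1+O(\eta))$, and (5.4) follows.

For $j>J$, we have $Q_j(m)\le\sum_{n\ge JL}\bar Q_J(n)\,p_{j-J}(m-n)$. By (5.6), $\bar Q_J(n)\le Cn^{-3/2}$. Splitting the sum at $n=m/2$ gives $Q_j(m)\le Cm^{-3/2}(1+j(JL)^{-1/2})$. This proves (5.5).

**Step 4: summation.** Insert (4.4) into (5.1). By (5.2), the last term of (4.4) contributes $O(x^{-6})$. In the other two terms, the range $|m-m_j|>\sqrt x$ contributes $O(x^{-8})$. By (5.5), the remaining terms with $j>J$ contribute at most
$$C\sum_{j>J}(x+j)^{-4}(jx)^{-3/2}(1+j\eta^{3/2})=O(x^{-11/2}\eta^{1/2}).$$
For $j\le J$, use (5.4), (4.5) and $T(x+j)=t(1+O(\eta))$. Since $\sum_{j\le J}j^{-3/2}\,j\eta=O(\eta^{1/2})$, we obtain
$$\mathcal E(t,x)=-\frac{\alpha^{7/2}}{2\sqrt\pi}\,t^{-11/4}\Big[\sum_{j\le J}j^{-3/2}\bar B_2\Big(\frac{m_j-j}2\Big)+O(\eta^{1/2})\Big].$$

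By (5.3), this shows first that $u=O(\eta^5)$. The equation $B(t+m_j)-B(t)=j+u$ then gives $\alpha(\sqrt{t+m_j}-\sqrt t)=j+O(j\eta^3)$. Thus
$$m_j=2jL+j^2/\alpha^2+O(j\eta)\qquad(j\le J).$$
As $\bar B_2$ is bounded and Lipschitz, the bracket equals $\Theta(L)+O(\eta^{1/2})$. Now (5.3) gives the proposition. ∎

## 6. Evaluation of the constants

It remains to show that the constants $c_1,\dots,c_4$ of Lemma 5 are those of Section 1. This section concerns only the finitely many coefficients already constructed. Identities between series are meant coefficientwise, and $O(\eta^k)$ denotes formal order.

### 6.1. A Laplace transform

Put $U^*=H+\sum_{j\in\mathbb Z}\mathsf K^jf$. On $u<1$ the terms with $j<0$ vanish. So on $(-1,1)$ the coefficients of $U^*$ are $\psi_k-\Psi_k$, and these vanish on $[0,1)$.

Let $\vartheta$ be smooth, equal to 1 on $u\le\frac14$ and to 0 on $u\ge\frac34$. Write
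$$U=\vartheta U^*=t^{-3/2}\sum_k\eta^kU_k,\qquad\hat U_k(z)=\int e^{zu}U_k(u)\,du\quad(\Re z>0).$$
For $u<0$ we have $U_0(u)-U_0(u+1)=H_0(u)-H_0(u+1)=-2\alpha u$. Hence $\hat U_0=2\alpha z^{-2}/(1-e^{-z})$, and we may define $\ell$ by
$$\hat U=\frac{2\alpha t^{-3/2}}{z^2(1-e^{-z})}\,e^{\ell},\qquad\ell=\sum_{k\ge1}\eta^k\ell_k(z).$$
Let $\hat{\mathsf K}$ be obtained from $\mathsf K$ by replacing $D^q$ with $(-z)^q$ and $\mathsf S$ with $e^{-z}$. We use the principal branch on the slit plane $\mathbb C\setminus[0,\infty)$.

**Lemma 7.**

(i) Each $\ell_k$ is meromorphic on $\mathbb C$, with poles only in $2\pi i\mathbb Z$. It is polynomially bounded at distance at least 1 from that set, and bounded on $\{\Re z\ge1,\ |\Im z|\le1\}$.

(ii) We have $\operatorname{Res}_{z=0}e^{-zu}\hat U=H(u)$.

(iii) The coefficients of $(1-\hat{\mathsf K})\hat U$ are holomorphic on the slit plane.

*Proof.* (i) Each coefficient of $U^*$ is a polynomial plus two-sided sums of the form (3.3). It is therefore annihilated by some power $(1-\mathsf S)^n$. So $(1-\mathsf S)^nU_k$ is a distribution supported in $[1-n,0]$. Its transform $(1-e^{-z})^n\hat U_k$ is entire and bounded by $C(1+|z|)^C(1+e^{-(n-1)\Re z})$. This gives meromorphy and the polynomial bound for $\hat U_k/\hat U_0$.

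Moreover, $U_k$ is smooth on $(-1,0]$ and vanishes on $[0,\infty)$. Two integrations by parts near 0 show that $z^2\hat U_k$ is bounded on the half-strip. Each $\ell_k$ is a polynomial in the ratios $\hat U_i/\hat U_0$, so (i) follows.

(ii) and (iii). Take $\Pi$ and $\phi=D^q\psi_i$ as in (3.3). Let $\tilde\Pi$ be the meromorphic continuation of $\sum_{j\ge0}\Pi(j)e^{-jz}$. The transform $\hat\phi=(-z)^q\hat\psi_i$ vanishes to order at least 18 at 0. Poisson summation gives, in the sense of distributions,
$$\sum_{j\in\mathbb Z}\Pi(j)\phi(u+j)=\sum_{\omega\ne0}\Pi(\partial_z)\big[e^{-zu}\hat\phi(z)\big]_{z=\omega}=\sum_{\omega\ne0}\operatorname{Res}_{z=\omega}e^{-zu}\hat\phi(z)\tilde\Pi(z),$$
where $\omega$ runs over $2\pi i\mathbb Z$. Let $\hat F$ be the meromorphic continuation of $\sum_{j\ge0}\hat{\mathsf K}^j\hat f$ to the slit plane. Then
$$U^*=H+\sum_{\omega\ne0}\operatorname{Res}_{z=\omega}e^{-zu}\hat F.$$

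Each coefficient thus has the form $\sum_\omega\pi_\omega(u)e^{-\omega u}$. The $\pi_\omega$ are polynomials of bounded degree whose coefficients grow polynomially in $\omega$. After multiplication by $\vartheta$, the transform is $\sum_\omega\pi_\omega(\partial_z)\hat\vartheta(z-\omega)$.

The function $\hat\vartheta$ decreases rapidly on vertical lines. Its only pole is a simple pole at 0, with residue 1. Hence the residue of $e^{-zu}\hat U$ at $\omega$ is the component of $U^*$ of frequency $\omega$.

For $\omega=0$ this is (ii). For $\omega\ne0$ it says that $\hat U$ and $\hat F$ have the same principal part. Since $(1-\hat{\mathsf K})\hat F=\hat f$ is entire, (iii) follows. ∎

Let $\ell_{k,n}$ be the coefficient of $z^n$ in the Laurent series of $\ell_k$ at 0. Since $\deg H_1\le1$, part (ii) shows that $\ell_1=\hat U_1/\hat U_0$ is regular at 0, with $\ell_1(0)=0$.

### 6.2. The pole at zero

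Let $M(z)=\sum_{n\ge1}M_nz^n$ consist of the positive powers in the Laurent series of $\log\frac z{1-e^{-z}}+\ell$. Thus
$$M_1=\tfrac12+\sum_k\eta^k\ell_{k,1},\qquad M_2=-\tfrac1{24}+\sum_k\eta^k\ell_{k,2},\qquad M_3=O(\eta).$$
The series $e^{-M}\hat U$ contains only powers $z^{-n}$ with $n\ge3$. By Lemma 7(ii), $e^{-M(-\partial_u)}H$ therefore vanishes at $u=0$, together with its first derivative.

This operator shifts $u$ by $M_1$ in $g$. It multiplies the integrand of (4.1) by $\exp(M_1\eta^2v-M_2\eta^4v^2+O(\eta^7))$. Put
$$\Delta=\sum_{k\ge1}(c_k+\ell_{k,1})\eta^k,\qquad\Xi=\frac{v^4}{12}+(\gamma_0-M_2)v^2+\eta\gamma_1v^{5/2}+\eta^2\gamma_2v^3 .$$
The two vanishing conditions read
$$\mathcal I\big[e^{\eta^2\Delta v}(1+\eta^4\Xi)\big]=\alpha+\eta^2\Delta+O(\eta^7),\qquad\mathcal I\big[ve^{\eta^2\Delta v}(1+\eta^4\Xi)\big]=1+O(\eta^7).$$
The second gives $\Delta=O(\eta^2)$. The conditions then reduce to
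$$\mathcal I[\Xi]=O(\eta^3),\qquad I_2\Delta=-\eta^2\mathcal I[v\Xi]+O(\eta^5).$$
We use the first relation to eliminate $\gamma_0,\gamma_1,\gamma_2$ from the second. This gives
$$\begin{aligned}
c_1+\ell_{1,1}&=0,&c_2+\ell_{2,1}&=\frac{I_3I_4-I_2I_5}{12I_2^2}=-\frac\alpha4,\\
c_3+\ell_{3,1}&=\ell_{1,2}\Big(\frac{I_3}{I_2}-\frac{I_{7/2}}{I_{5/2}}\Big),\qquad&c_4+\ell_{4,1}&=\ell_{2,2}\Big(\frac{I_3}{I_2}-\frac{I_4}{I_3}\Big).
\end{aligned}\tag{6.1}$$

### 6.3. The other poles

Define $A$ by $\hat{\mathsf K}\hat U=e^{-z-A}\hat U$, with $A=O(\eta)$. With $\lambda=-zB'(t)$,
$$\hat{\mathsf K}\hat U=e^{-z}\sum_{n\ge0}\frac{(-1)^n}{n!}(e^{-a})^{(n)}(\lambda)\ \partial_s^n\Big[e^{z(B(t+s)-B(t)-sB'(t))}\hat U(t+s,z)\Big]_{s=0}.$$
To see this, consider each power $\lambda^q$ in $e^{-a(\lambda)}$ separately. For integers $q\ge0$, the formula is Leibniz's rule for $e^{-zB}(-\partial_t)^qe^{zB}$. It extends to all $q$ by polynomial dependence on $q$, as in Section 3.

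For $n\ge1$ we have $(e^{-a})^{(n)}(\lambda)=O(\eta^{1-2n})$. Relative to $\hat U$, the $n$-th derivative of the bracket is $O(\eta^{3n})$, and it is $O(\eta^{10})$ for $n=3$. So the terms with $n\ge3$ have relative order $O(\eta^5)$, and
$$A=a-a'\,\partial_t\log\hat U-\tfrac12zB''\,(a'^2-a'')+O(\eta^5).$$
Put $r=\sqrt{-\alpha z}$. Then
$$\sqrt{2\lambda}=\eta r\Big(1-\frac{c_1}{4\alpha}\eta^3+O(\eta^4)\Big),\qquad zB''=\tfrac14r^2\eta^6+O(\eta^9),$$
$$\partial_t\log\hat U=-\eta^4\big(\tfrac32+\tfrac14\eta\ell_1+O(\eta^2)\big).$$
Also $a'=(\eta r)^{-1}+O(\eta)$ and $a'^2-a''=(\eta r)^{-3}+(\eta r)^{-2}+O(\eta^{-1})$. Hence
$$A=\eta r+\eta^3\Big(\frac{r^3}{12}+\frac{11}{8r}\Big)+\eta^4\Big(\frac{\ell_1}{4r}-\frac{c_1r}{4\alpha}-\frac18\Big)+O(\eta^5).$$

Let $E_n=(-\partial_z)^{n-1}(e^z-1)^{-1}$, and define
$$G=\sum_{k\ge1}\eta^kG_k=-\log\frac{1-e^{-z-A}}{1-e^{-z}}=\sum_{n\ge1}\frac{(-A)^n}{n!}E_n .$$
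Its first coefficients are
$$G_1=-rE_1,\qquad G_2=-\frac{\alpha z}2E_2,\qquad G_3=-\Big(\frac{r^3}{12}+\frac{11}{8r}\Big)E_1-\frac{r^3}6E_3,$$
$$G_4=\Big(\frac{c_1r}{4\alpha}+\frac18-\frac{\ell_1}{4r}\Big)E_1+\Big(\frac{r^4}{12}+\frac{11}8\Big)E_2+\frac{r^4}{24}E_4 .$$
By construction, $(1-\hat{\mathsf K})\hat U=2\alpha t^{-3/2}z^{-2}e^{\ell-G}$. So Lemma 7(iii) shows that each $\ell_k-G_k$ is holomorphic on the slit plane.

Let $\mathcal C$ be the positively oriented boundary of $\{z:\operatorname{dist}(z,[0,\infty))<1\}$, and put $\mathcal H[\Phi]=\frac1{2\pi i}\int_{\mathcal C}\Phi\,dz$. Let $\Phi$ be $\ell_k-G_k$ or its square. By Lemma 7(i) and the maximum principle, $\Phi$ is bounded on $\mathcal C$ and polynomially bounded outside it. Therefore
$$\mathcal H[z^{-n-1}\Phi]=0\qquad(n\ge1).\tag{6.2}$$
Indeed, insert the factor $\exp(-\varepsilon(-z)^{1/4})$, apply Cauchy's theorem outside $\mathcal C$, and let $\varepsilon\downarrow0$.

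Inside $\mathcal C$, the only possible pole of $\ell_k$ is 0. So (6.2) gives
$$\ell_{k,n}=\mathcal H[z^{-n-1}G_k]\qquad(n\ge1).$$
Hankel's formula reads $\mathcal H[(-z)^{-s}E_n]=-\zeta(2-n-s)/\Gamma(s)$. Together with $E_2=z^{-2}-\frac1{12}+O(z^2)$, it gives
$$\ell_{1,1}=2\sqrt{\tfrac\alpha\pi}\,\zeta(-\tfrac12),\qquad\ell_{1,2}=-\tfrac43\sqrt{\tfrac\alpha\pi}\,\zeta(-\tfrac32),\qquad\ell_{2,1}=\frac\alpha{24},\qquad\ell_{2,2}=0,$$
$$\ell_{3,1}=\sqrt{\tfrac\alpha\pi}\Big[\frac\alpha{12}\zeta(\tfrac12)+\Big(\frac{11}{6\alpha}+\frac\alpha6\Big)\zeta(-\tfrac32)\Big].$$
Since $I_3/I_2=\alpha+1/\alpha$, (6.1) yields the stated values of $c_1$, $c_2$ and $c_3$.

It remains to compute $\ell_{4,1}$. The $E_2$ and $E_4$ terms of $G_4$ are even meromorphic functions and contribute nothing. For the term containing $\ell_1$, note that $E_1/r=G_1/(\alpha z)$. Apply (6.2) to $(\ell_1-G_1)^2$. Since $\ell_1=-c_1z+O(z^2)$ and $G_1^2=-\alpha zE_1^2$,
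$$2\,\mathcal H[z^{-3}\ell_1G_1]=[z^2]\,\ell_1^2+[z^2]\,G_1^2=c_1^2+\frac\alpha{12}.$$
Consequently
$$\ell_{4,1}=\frac{c_1^2}{4\alpha}+\frac1{96}-\frac1{8\alpha}\Big(c_1^2+\frac\alpha{12}\Big)=\frac{c_1^2}{8\alpha}.$$
By (6.1), $c_4=-c_1^2/(8\alpha)=-\zeta(-\frac12)^2/(2\pi)$. Together with Proposition 6, this proves Theorem 1. ∎

## 7. Proof of Corollary 2

We use two classical estimates for a function $\phi\in C^3[X,2X]$ with $|\phi'''|\asymp\lambda$.

- **Huxley–Sargos** ([6]; see [1, Chapter 5] for this form). For $0<\varepsilon<\frac14$, the number of integers $d\in[X,2X]$ with $\operatorname{dist}(\phi(d),\mathbb Z)<\varepsilon$ is
$$O\big(X\lambda^{1/6}+X\varepsilon^{1/3}+(\varepsilon/\lambda)^{1/3}+1\big).$$
- **Van der Corput** [10, Theorem 5.11]. The sum of $e^{2\pi i\phi(d)}$ over any subinterval is $O(X\lambda^{1/6}+X^{1/2}\lambda^{-1/6})$.

Substitution gives $b_4(n^*(d))=d+O(d^{-5/2})$. Moreover $b_4'(t)\asymp t^{-1/2}$, $b=b_4+O(t^{-5/4})$, and $b$ is nondecreasing. Hence, for large $d$, the three conditions
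$$b(n)\le d,\qquad b_4(n)\le d,\qquad n\le n^*(d)$$
are equivalent unless $|n-n^*(d)|<Cd^{-3/2}$.

On $[X,2X]$ we have $|(n^*)'''|\asymp X^{-5/2}$. Apply the Huxley–Sargos bound with $\varepsilon=CX^{-3/2}$ and sum over dyadic intervals. It shows that such an integer $n$ exists for only $O(X^{7/12})$ integers $d\le X$. This proves (a).

Each large exceptional $d$ accounts for one $n$, and the times $n\le N$ involve only leads $d=O(\sqrt N)$. This proves (b).

For (c), note that $b(n)<b_1(n)$ for large $n$. So $k_n\ne\lceil b_1(n)\rceil$ exactly when $b(n)\le d<b_1(n)$ for some integer $d$, which is then unique. For a given $d$, these $n$ are the integers in an interval with endpoints
$$n^*(d)-\tfrac7{12}+o(1)\qquad\text{and}\qquad n^*(d)+o(1).$$
For each nonzero integer $l$, van der Corput's estimate bounds the sums of $e^{2\pi il\,n^*(d)}$ over subintervals of $[X,2X]$ by $O_l(X^{11/12})$. By Weyl's criterion, $n^*(d)$ is equidistributed modulo 1. Hence the interval contains an integer, necessarily just one, for a proportion $\frac7{12}+o(1)$ of the leads $d\le\alpha\sqrt N+O(1)$. This proves (c). ∎
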